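# A short proof that the second Sweedler cohomology group classifies weak crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso Álvarez, Fernández Vilaboa and González Rodríguez proved that the weak crossed products of a cocommutative weak Hopf algebra $H$ with a commutative $H$-module algebra $A$, in a symmetric monoidal category, are classified by a second cohomology group. We give a short proof from the axioms. We represent $n$-cochains faithfully by $n$-ary operations on $A\otimes H$ and read the theorem off from the way these operations compose. The proof uses neither the general theory of weak crossed products, nor the cosimplicial normalization theorem, nor the antipode.

## 1. The theorem and earlier work

Let $\mathcal C$ be a strict symmetric monoidal category in which idempotents split, as they do when $\mathcal C$ has equalizers. The terms in the following statement are those of [1] and are recalled in Section 2.

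**Theorem.** *Let $H$ be a cocommutative weak bialgebra in $\mathcal C$ and let $A$ be a commutative left $H$-module algebra.*

1. *For every normal 2-cocycle $\alpha$, the weak crossed product $A\times_\alpha H$ is a right $H$-comodule algebra.*
2. *Two such crossed products are equivalent if and only if their cocycles are cohomologous.*
3. *Every 2-cocycle is cohomologous to a normal one.*

*Hence $\mathrm H^2(H,A)$ is in bijection with the equivalence classes of weak crossed products defined by normal 2-cocycles.*

**Earlier work.** For Hopf algebras the theorem is due to Sweedler [12], and Doi [4] extended it to noncommutative $A$. For weak Hopf algebras it is the main theorem of [1] (Theorem 3.12; we use the arXiv numbering). The proof there rests on the general theory of weak crossed products with preunit [5] and on the normalization theorem for cosimplicial groups.

Equivalence of weak crossed products has also been studied in greater generality. Rodríguez Raposo [11] treated it over a commutative ring. A general criterion with fewer conditions is given in [6]. Guccione, Guccione and Valqui [8] allow arbitrary weak bialgebras and noninvertible cocycles, and [7] gives a treatment for measurings. The papers [6, 7, 8] again build on [5].

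**What is new.** The contribution is the proof. It quotes no results, and it replaces or removes each main step of the earlier argument.

| Step | In [1] | Here |
|---|---|---|
| Associativity and unit | The theory of [5], translated in 2.7–2.22 | Formulas (5) and (6) |
| Equivalences | 3.4–3.11: multiplicativity is split into separate conditions and then reassembled | Formulas (3) and (4) |
| Preservation of the preunit | Normalized 1-cochains, tracked through 1.15, 3.7 and 3.9 | Not needed |
| Normalization | Codegeneracies, cosimplicial identities (1.13–1.14) and the normalization theorem | Transport of the product along one right multiplication |

Several intermediate results of [1] hold for noncommutative $A$ or in all cohomological degrees. The theorem does not need that generality, and we do not reprove it.

Some ingredients are classical. The description of linear and colinear maps by convolution is the one used in [12, 4, 1]. Our notation is a form of the linearization of identities for cocommutative coalgebras, as in [10]. The normalization argument adapts Kaplansky's trick for producing a unit [9].

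## 2. Definitions

### Repeated variables

Let $H$ be an algebra with product $\mu$ and a cocommutative coalgebra with coproduct $\delta$ and counit $\varepsilon$. We use Sweedler notation with the indices omitted. Every equation below is an equation between morphisms of $\mathcal C$, read as follows.

Variables name the inputs of a morphism and are brought into place by the symmetry. The variables $x,y,z,x_1,x_2,\dots$ have type $H$ and may be repeated. All other variables occur once. A variable occurring $k$ times is first copied by the iterated coproduct $H\to H^{\otimes k}$. By coassociativity and cocommutativity, it does not matter which copy goes where, or whether the copying is done in stages. For example, $x\otimes x$ denotes $\delta$, the counit law reads $\varepsilon(x)x=x$, and $x\,\varepsilon(xy)$ denotes $(\mathrm{id}\otimes\varepsilon\mu)(\delta\otimes\mathrm{id})$.

Call $g:H^{\otimes n}\to H$ *comultiplicative* if $\delta g=(g\otimes g)\delta_{H^{\otimes n}}$. Such a $g$ commutes with $k$-fold copying for every $k\ge1$. This gives the substitution rule:

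> Feeding a comultiplicative morphism into a repeated variable is the same as writing it at each occurrence of that variable.

No compatibility with $\varepsilon$ is required, since no variable is ever discarded. The unit of $H$ need not be comultiplicative, so it alone keeps its Sweedler indices: $\delta(1)=1_1\otimes1_2$. A second copy is written $1'_1\otimes1'_2$.

### The axioms

That $H$ is a *weak bialgebra* means:

$$\delta(xy)=xy\otimes xy,\tag{H1}$$

$$\varepsilon(xyz)=\varepsilon(xy)\,\varepsilon(yz),\tag{H2}$$

$$1_1\otimes1_2\otimes1_3=1_1\otimes1_21'_1\otimes1'_2=1_1\otimes1'_11_2\otimes1'_2.\tag{H3}$$

By (H1), products may be substituted for repeated variables, and we do so freely. The target and source maps, called $\Pi^L_H$ and $\Pi^R_H$ in [1], are

$$t(y)=1_1\,\varepsilon(1_2y),\qquad s(x)=1_1\,\varepsilon(x1_2).$$

Let $A$ be a commutative algebra and a left $H$-module, and put $e(x)=x\cdot1_A$. That $A$ is an *$H$-module algebra* means:

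$$x\cdot(ab)=(x\cdot a)(x\cdot b),\tag{A1}$$

$$t(x)\cdot a=e(x)\,a.\tag{A2}$$

These are conditions (b2) and (b4) of [1, Definition 1.4].

We need the following standard facts about $H$ (cf. [3, 1]), and include their proof.

**Lemma 1.** *The maps $t$ and $s$ are comultiplicative, and*

$$x\,t(y)=x\,\varepsilon(xy),\tag{1}$$

$$1_1\otimes1_2y=t(y)\otimes y,\qquad 1_1\otimes x1_2=s(x)\otimes x.\tag{2}$$

*Proof.* By (H1) and the counit law, then (H2), then (H1) again,

$$x\,t(y)=x1_1\,\varepsilon(x1_2)\,\varepsilon(1_3y)=x1_1\,\varepsilon(x1_2y)=x\,\varepsilon(xy).$$

Since $y\otimes y=1'_1y\otimes1'_2y$, axiom (H3) gives

$$t(y)\otimes y=1_1\,\varepsilon(1_21'_1y)\otimes1'_2y=1_1\otimes\varepsilon(1_2y)\,1_3y=1_1\otimes1_2y.$$

Flip this to $y\otimes t(y)=1'_1y\otimes1'_2$ and apply $t\otimes\mathrm{id}$. By (H3),

$$t(y)\otimes t(y)=1_1\,\varepsilon(1_21'_1y)\otimes1'_2=1_1\,\varepsilon(1_2y)\otimes1_3=\delta(t(y)).$$

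Reversing the product of $H$ preserves (H1)–(H3) and exchanges $t$ with $s$. This gives the assertions about $s$. ∎

### Cohomology

For $n\geq1$, the set $M^n=\mathcal C(H^{\otimes n},A)$ is a commutative monoid under convolution:

$$(f*g)(x_1,\dots,x_n)=f(x_1,\dots,x_n)\,g(x_1,\dots,x_n).$$

By (A1), $u_n=e(x_1\cdots x_n)$ is idempotent. The group $C^n$ of *$n$-cochains* is the group of invertible elements of the monoid $u_n*M^n$, whose identity is $u_n$. This restates the definition of $Reg_{\varphi_A}(H^n,A)$ in [1]; compare [2] for partial actions.

We have $\varepsilon(x)x=x$ and, by (A1), $e(x)(x\cdot a)=x\cdot a$. Hence $u_n$ is unchanged when multiplied by any factor $\varepsilon(x_i\cdots x_j)$ or $e(x_1\cdots x_j)$. The same then holds for every element of $C^n$. We say that cochains *absorb* these factors.

The cofaces $d_i:M^n\to M^{n+1}$ are

$$\begin{aligned}
d_0f&=x_1\cdot f(x_2,\dots,x_{n+1}),\\
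d_if&=f(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})\qquad(1\le i\le n),\\
d_{n+1}f&=f(x_1,\dots,x_{n-1},x_n\,t(x_{n+1}))=f(x_1,\dots,x_n)\,\varepsilon(x_nx_{n+1}),
\end{aligned}$$

where the last equality is (1). They preserve $*$, by (A1) for $d_0$ and by the substitution rule for the others. They send $u_n$ to $u_{n+1}$, by (A2) in the case of $d_{n+1}$. So they restrict to group homomorphisms $C^n\to C^{n+1}$.

For $f\in C^1$ and $\alpha\in C^2$ put

$$Df=d_0f*(d_1f)^{-1}*d_2f,\qquad D\alpha=d_0\alpha*(d_1\alpha)^{-1}*d_2\alpha*(d_3\alpha)^{-1}.$$

A *2-cocycle* is an $\alpha\in C^2$ with $D\alpha=u_3$. The group $\mathrm H^2(H,A)$ consists of the 2-cocycles modulo the coboundaries $Df$. That coboundaries are cocycles will come out of the proof. Finally, put

$$\ell_\alpha(y)=\alpha(1,y),\qquad r_\alpha(x)=\alpha(x,1),$$

and call $\alpha\in C^2$ *normal* if $\ell_\alpha=r_\alpha=e$.

### Crossed products

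The object $E=A\otimes H$ is a left $A$-module by multiplication in $A$, and a right $H$-comodule by $\mathrm{id}\otimes\delta$. The morphism

$$\nabla(a\otimes x)=a\,e(x)\otimes x$$

is a linear and colinear idempotent. Split it as $\nabla=ip$ with $pi=\mathrm{id}_B$. Then $B$ inherits an $A$-action and an $H$-coaction $\rho$ for which $i$ and $p$ are linear and colinear. Put $w=p(1\otimes1)$.

Each $\alpha\in C^2$ defines a product on $E$:

$$[\alpha](a\otimes x,\ b\otimes y)=a\,(x\cdot b)\,\alpha(x,y)\otimes xy.$$

Let $B_\alpha$ be $B$ with the product $p[\alpha](i\otimes i)$, which is not assumed associative or unital. When $\alpha$ is a normal cocycle, $(E,[\alpha])$ and $B_\alpha$ are the *weak crossed product* $A\otimes_\alpha H$ and its algebra $A\times_\alpha H$. An *equivalence* of crossed products is an $A$-linear, $H$-colinear algebra isomorphism $B_\alpha\to B_\beta$.

## 3. Cochains as operations

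Extend the bracket to $f\in M^1$ and $\gamma\in C^3$ by

$$\begin{aligned}
[f](a\otimes x)&=a\,f(x)\otimes x,\\
[\gamma](a\otimes x,\ b\otimes y,\ c\otimes z)&=a\,(x\cdot b)\,(xy\cdot c)\,\gamma(x,y,z)\otimes xyz.
\end{aligned}$$

In particular $\nabla=[e]$.

**Lemma 2.** *The bracket is injective on $M^1$, $C^2$ and $C^3$. For $f,g\in M^1$ and $\alpha\in C^2$, we have $\ell_\alpha,r_\alpha\in C^1$ and*

$$[f]\circ[g]=[f*g],\tag{3}$$

$$[f]\circ[\alpha]=[\alpha*d_1f],\qquad [\alpha]\circ([f]\otimes[f])=[\alpha*d_0f*d_2f],\tag{4}$$

$$[\alpha]\circ([\alpha]\otimes\mathrm{id})=[d_3\alpha*d_1\alpha],\qquad [\alpha]\circ(\mathrm{id}\otimes[\alpha])=[d_0\alpha*d_2\alpha],\tag{5}$$

$$[\alpha](1\otimes1,\ -)=[\ell_\alpha],\qquad [\alpha](-,\ 1\otimes1)=[r_\alpha].\tag{6}$$

*Proof.* Put $1_A$ in all the $A$-inputs of $[f]$, $[\alpha]$ and $[\gamma]$, and apply $\mathrm{id}\otimes\varepsilon$. The results are

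$$f(x),\qquad e(x)\,\alpha(x,y)\,\varepsilon(xy),\qquad e(x)\,e(xy)\,\gamma(x,y,z)\,\varepsilon(xyz).$$

By absorption these are $f$, $\alpha$ and $\gamma$. This proves injectivity.

Formula (3) is immediate. By (H1), (A1) and the commutativity of $A$, the four composites in (4) and (5) are, in order,

$$\begin{aligned}
&a\,(x\cdot b)\ \alpha(x,y)\,f(xy)\otimes xy,\\
&a\,(x\cdot b)\ \alpha(x,y)\,(x\cdot f(y))\,f(x)\otimes xy,\\
&a\,(x\cdot b)\,(xy\cdot c)\ \alpha(x,y)\,\alpha(xy,z)\otimes xyz,\\
&a\,(x\cdot b)\,(xy\cdot c)\ (x\cdot\alpha(y,z))\,\alpha(x,yz)\otimes xyz.
\end{aligned}$$

These are the stated brackets. Indeed, the extra factors $\varepsilon(xy)$ in $d_2f$ and $\varepsilon(yz)$ in $d_3\alpha$ are absorbed by $\alpha$ and $d_1\alpha$ respectively.

Next, feed the unit into either input of the identity $\alpha(x,y)=\alpha(x,y)\,\varepsilon(xy)$. This gives

$$\begin{aligned}
\ell_\alpha(y)&=\alpha(1_1,y)\,\varepsilon(1_2y)=\alpha(t(y),y),\\
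r_\alpha(x)&=\alpha(x,1_1)\,\varepsilon(x1_2)=\alpha(x,s(x)).
\end{aligned}$$

Since $t$ and $s$ are comultiplicative, the maps $\alpha\mapsto\ell_\alpha$ and $\alpha\mapsto r_\alpha$ preserve $*$ on $C^2$. They send $u_2$ to $u_1=e$, so they take values in $C^1$.

Finally, (2) and the comultiplicativity of $t$ give

$$\begin{aligned}
[\alpha](1\otimes1,\ b\otimes y)&=(1_1\cdot b)\,\alpha(1_2,y)\otimes1_3y=(t(y)\cdot b)\,\alpha(t(y),y)\otimes y,\\
[\alpha](a\otimes x,\ 1\otimes1)&=a\,e(x)\,\alpha(x,1_1)\otimes x1_2=a\,e(x)\,\alpha(x,s(x))\otimes x.
\end{aligned}$$

By (A2) the first line is $[e*\ell_\alpha]=[\ell_\alpha]$. The second is $[e*r_\alpha]=[r_\alpha]$. ∎

We now pass from $E$ to $B$. The map $F\mapsto iFp^{\otimes n}$ identifies the morphisms $B^{\otimes n}\to B$ with the morphisms $E^{\otimes n}\to E$ that are unchanged by composing with $\nabla$ at the output or at any input. This identification respects composition of operations. Formulas (3) and (4), applied to $\nabla=[e]$, show that $[f]$ and $[\alpha]$ are of this kind for $f\in C^1$ and $\alpha\in C^2$.

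So, for cochains, (3)–(6) hold on $B$, with $[e]=\mathrm{id}_B$ and with $w$ in place of $1\otimes1$. Let $\operatorname{Aut}(B)$ be the group of $A$-linear, $H$-colinear automorphisms of $B$.

**Proposition 3.** *Let $\alpha,\beta\in C^2$.*

- **(a)** *The map $f\mapsto[f]$ is an isomorphism $C^1\to\operatorname{Aut}(B)$.*
- **(b)** *For $f\in C^1$, the map $[f]:B_\alpha\to B_\beta$ is multiplicative if and only if $\alpha=\beta*Df$.*
- **(c)** *$B_\alpha$ is associative if and only if $\alpha$ is a cocycle.*
- **(d)** *Left and right multiplication by $w$ in $B_\alpha$ are the automorphisms $[\ell_\alpha]$ and $[r_\alpha]$. In particular, $w$ is a two-sided identity of $B_\alpha$ if and only if $\alpha$ is normal.*

*Proof.* Every $[f]$ is linear and colinear. Conversely, let $F:E\to E$ be linear and colinear, and put $f(x)=(\mathrm{id}\otimes\varepsilon)F(1\otimes x)$. Colinearity says that

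$$(\mathrm{id}\otimes\delta)F(1\otimes x)=F(1\otimes x)\otimes x.$$

Applying $\varepsilon$ to the middle factor gives $F(1\otimes x)=f(x)\otimes x$, so $F=[f]$ by linearity. By (3) and injectivity, the monoid of linear and colinear endomorphisms of $E$ is therefore $M^1$. That of $B$, the image of $[e]$, is then $e*M^1$. Taking invertible elements proves (a).

Since the bracket is injective, (b), (c) and (d) are restatements of (4), (5) and (6). ∎

## 4. Proof of the theorem

By (b), $B_{Df}$ is isomorphic to $B_{u_2}$, which is associative by (c). So $Df$ is a cocycle by (c), and $\mathrm H^2(H,A)$ is well defined.

**Part 1.** Let $\alpha$ be a normal cocycle. By (c) and (d), $B_\alpha$ is an associative algebra with unit $w$. Its coaction satisfies $\rho\,p(a\otimes x)=p(a\otimes x)\otimes x$. It is multiplicative because, by (H1),

$$(\mathrm{id}\otimes\delta)[\alpha](a\otimes x,\ b\otimes y)=[\alpha](a\otimes x,\ b\otimes y)\otimes xy.$$

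The remaining axiom of a comodule algebra is

$$(\rho\otimes\mathrm{id})\rho(w)=(\mathrm{id}\otimes\mu\otimes\mathrm{id})(\rho(w)\otimes\delta(1)).$$

This is (H3) with $p(1_A\otimes-)$ applied to the first factor.

On $E$ itself, $[\alpha]$ is associative by (5). By (6), multiplication by $\nu=\nabla(1\otimes1)$ on either side is $\nabla$, so $\nu$ is the common preunit of [1].

**Part 2.** A multiplicative isomorphism between unital algebras preserves the unit, because two-sided identities are unique. So the equivalences $B_\alpha\to B_\beta$ are exactly the multiplicative elements of $\operatorname{Aut}(B)$. By (a) and (b), these are the maps $[f]$ with $f\in C^1$ and $\alpha=\beta*Df$.

**Part 3.** Let $\alpha$ be any cocycle. Write the associative product of $B_\alpha$ by juxtaposition, with variables $v,v'$ of type $B$. By (d), the maps $L(v)=wv$ and $R(v)=vw$ are invertible, and $R=[r_\alpha]$. Put

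$$\beta=\alpha*(Dr_\alpha)^{-1}.$$

This is a cocycle cohomologous to $\alpha$. By (b), $R:B_\alpha\to B_\beta$ is multiplicative, so the product $\bullet$ of $B_\beta$ is

$$v\bullet v'=R^{-1}(v)\,R^{-1}(v')\,w=R^{-1}(v)\,v'.$$

Therefore

$$v\bullet w=R^{-1}(v)\,w=v,\qquad w\bullet L(v)=R^{-1}(w)\,w\,v=wv=L(v).$$

Since $L$ is invertible, $w$ is a two-sided identity of $B_\beta$. By (d), $\beta$ is normal.

Now send the equivalence class of $A\times_\alpha H$ to the cohomology class of $\alpha$. This map is well defined and injective by Part 2, and surjective by Part 3. ∎
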